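\documentclass[a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Div}{\nabla\cdot}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\f}{\varphi}
\newcommand{\ep}{\epsilon}

\title{On how far an optimal Michell truss can spread from its load\\ and why it never uses distant foundations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A web whose wires are all under tension stays in the convex hull of the points where it is loaded. The lightest truss using both tension and compression does not, and whether it obeys any geometric bound has been an open question. We answer this question in two dimensions. If a balanced loading is applied in a disc of radius $r$, then every solution of the Michell problem is supported in the concentric disc of radius $24r$. The loading is an arbitrary measure, and no regularity of the solution is assumed. We also show that there is an absolute constant $\Lambda$ such that an optimal structure never rests on foundations farther than $\Lambda r$ from the center. By duality, a planar displacement whose principal strains lie in $[-1,1]$ can be cut off, up to a rigid motion, without any loss in this bound.
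\end{abstract}

\section{Introduction}

A designer who looks for the lightest truss carrying a given system of forces must first decide where the bars are allowed to go. Enlarging the design region can only lower the weight. Is there a size, known in advance, beyond which nothing more is gained? We study this question for the problem of Michell \cite{Michell}, in the formulation with measures of Bouchitt\'e, Gangbo and Seppecher \cite{BGS}. In the plane this problem also describes the stiffest elastic bodies of small volume \cite{BIR,Olbermann}.

When the forces can be carried in tension only, the answer was given by Bouchitt\'e, Mattei, Milton and Seppecher \cite{BMMS}. They proved that a stress under tension is supported in the convex hull of the loading, that it solves the Michell problem, and that all other solutions are then under tension too. For general loadings the convex hull is too small: three transverse forces applied at collinear points need a structure that leaves the line. Optimal structures contain arches and curved cables which hold each other, and nothing obvious prevents ever lighter families of them from spreading to infinity.

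Figueroa, Hill, Iusco and Ryham \cite{FHIR} constructed trusses of controlled size for point loads, but these need not be optimal. Bo{\l}botowski and Bouchitt\'e \cite{BB} obtained a support bound for the related problem of optimal grillages, by means of an optimal transport formulation. They point out that no such formulation is available for the Michell problem, and that a geometric bound on the support of its solutions is still missing. Theorem \ref{main1} provides this bound in two dimensions. We use the following terminology, where $B_r$ and $D_r$ are the open and closed discs of radius $r$ about the origin and $J$ is the counterclockwise rotation by $90^\circ$.

\medskip
\noindent$\bullet$ {\it Loading}: a finite $\R^2$-valued measure $F$ with compact support which is balanced, that is, which does no work on the rigid motions $q(x)=c+\omega Jx$.

\noindent$\bullet$ {\it Stress}: a finite measure $\sigma$ with values in the symmetric $2\times2$ matrices. Its {\it weight} is $\int\rho_0(\sigma)$, where $\rho_0$ is the sum of the moduli of the two principal values.

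\noindent$\bullet$ {\it Optimal structure in an open set} $\mathcal O$ containing the support of $F$: a stress on $\mathcal O$ of least weight among those satisfying $\Div\sigma+F=0$ in $\mathcal O$. The complement of $\mathcal O$ is a {\it foundation}, which supplies any reaction at no cost. The {\it Michell problem} is the case $\mathcal O=\R^2$, and its least weight is denoted by $\mathcal M(F)$.

\noindent$\bullet$ {\it Admissible displacement}: a continuous field $u$ whose strain $e(u)=(\nabla u+\nabla u^T)/2$ satisfies $-I\le e(u)\le I$ in the sense of distributions. On a convex open set this means that $x-u(x)$ and $x+u(x)$ are both monotone.

\begin{theorem}\label{main1}{\bf Confinement of optimal structures}\newline
If the loading $F$ is supported in $D_r$, then every solution of the Michell problem is supported in $D_{24r}$.
\end{theorem}

Thus an obstacle placed outside $D_{24r}$ has no effect on the optimal design. One may also ask whether a distant foundation could help. It cannot, not even by a small amount.

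\begin{theorem}\label{main2}{\bf Distant foundations are not used}\newline
There is an absolute constant $\Lambda$ with the following property. If the loading $F$ is supported in $D_r$ and $\mathcal O\supset B_{\Lambda r}$, then every optimal structure in $\mathcal O$ solves the Michell problem and is supported in $D_{24r}$.
\end{theorem}

Mechanically, this is an exact form of Saint-Venant's principle: the effect of a balanced loading on an optimal structure has finite range. Its dual is an extension theorem. The interpolation lemma of \cite{BMMS}, which rests on Kirszbraun's theorem, deals with a bound on one side of the strain. Here both bounds are preserved.

\begin{corollary}\label{cutoff}{\bf Cutting off without loss}\newline
Let $u$ be admissible on $B_R$ for some $R>24$. Then there is an admissible displacement $v$ on $\R^2$ which vanishes outside $B_\Lambda$ and such that $u-v$ is a rigid motion on $D_1$.
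\end{corollary}

The idea of the proof is as follows. Away from the load, a tension line can end only on a curved compression line, and conversely. A line that ends in this way comes from the loaded region, and it is no longer than the radius of curvature of the line it meets. Moreover, a line that has gone far from the load cannot turn back. Far away, the tension part of the structure is therefore strictly lighter than the compression part that holds it, unless both vanish. The same is true with the two parts exchanged, so both vanish.

For smooth nets the relation between length and curvature is Hencky's theorem \cite{Hencky}; see \cite{SK} for its role in Michell trusses and \cite{Gevirtz} for the curvature bounds it implies. Stresses made of curves, the lines of principal action, were studied in \cite{BGS}. Most of our work consists in obtaining such lines, and Hencky's law, for an arbitrary optimal measure away from the load.

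Section \ref{support} states this description (Theorem \ref{lines}) and deduces Theorem \ref{main1}. Section \ref{found} proves Theorem \ref{main2} and Corollary \ref{cutoff}. Section \ref{principal} proves Theorem \ref{lines}. By scaling we take $r=1$ throughout.

\section{On the support of an optimal structure}\label{support}

Let $F$ be supported in $D_1$ and let $\sigma$ be an optimal structure in $B_R$, where $1<R\le\infty$ and $B_\infty=\R^2$. Set $\Omega=B_R\setminus D_1$ and $\mu=\rho_0(\sigma)$.

\subsection{The displacement and the lines of an optimal structure}

We use a standard consequence of the inequalities of Korn and Morrey. If $u$ is admissible on $B_r$, then $|u-q|\le Cr$ on $B_r$ for some rigid motion $q$, and for fixed $r$ the fields $u-q$ are equicontinuous. In particular, admissible fields on $\R^2$ have polynomial growth. We also recall the duality formula
\begin{equation}\label{dual}
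\mu(B_R)=\sup\{\langle F,y\rangle:\ y\in C_c^\infty(B_R;\R^2)\text{ admissible}\}.
\end{equation}
It follows, together with the existence of optimal structures, by applying the Hahn--Banach and Riesz theorems to the linear form $e(y)\mapsto\langle F,y\rangle$; see \cite{BGS}.

\begin{lemma}\label{calib}
There is an admissible displacement $u$ on $\R^2$ such that
\begin{equation}\label{cal}
\int\zeta\dd\mu=-\int\sigma:\big((u-q)\otimes\nabla\zeta\big)
\end{equation}
for every rigid motion $q$ and every smooth $\zeta$ which vanishes near $D_1$ and whose gradient has compact support in $\Omega$.
\end{lemma}

\begin{proof}
Let $\zeta_\infty$ be the value of $\zeta$ near the outer boundary. Testing the equilibrium equation with $(\zeta-\zeta_\infty)q$ gives $\int\sigma:(q\otimes\nabla\zeta)=0$, because $F$ is balanced. Let $y_j$ be maximizing in \eqref{dual}. The nonnegative measures $\mu-\sigma:e(y_j)$ have masses tending to zero. Along a subsequence, and for suitable rigid motions $q_j$, the fields $y_j-q_j$ converge locally uniformly to an admissible $u$. Now pass to the limit in $\int\zeta\,\sigma:e(y_j)=-\int\sigma:((y_j-q_j-q)\otimes\nabla\zeta)$.
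\end{proof}

In $\Omega$ write $\sigma=\sum_{i=1}^2\sigma_i\,\tau_i\otimes\tau_i\,\mu$, with $\tau_1,\tau_2$ orthonormal and $|\sigma_1|+|\sigma_2|=1$. We record the tension and the compression, with their directions, in two measures on $\Omega\times S^1$:
\[
V_\pm=\mu({\rm d}x)\otimes\sum_i\sigma_i^\pm\,\frac{\delta_{\tau_i}+\delta_{-\tau_i}}2,\qquad V=V_++V_-.
\]
Here $a^\pm=\max(\pm a,0)$. A subset $E$ of $\Omega$ is identified with $E\times S^1$, so that $V(E)=\mu(E)$.

An {\it arc} is a curve $\gamma$ with $\gamma'=(\cos\f,\sin\f)$ and $\f\in H^1_{\rm loc}$. We write $[\gamma]$ for the image of the length measure under $(\gamma,\gamma')$. An arc is {\it recurrent} if it is defined on $\R$ and visits some bounded set for arbitrarily large positive and negative values of the parameter. It satisfies the {\it chord inequality} if, for all $s_0<s_1$,
\begin{equation}\label{chord}
\Big(\gamma(s_1)-\gamma(s_0)+\int_{s_0}^{s_1}\f\,J\gamma'\dd s\Big)\cdot\big(\gamma(s_1)-\gamma(s_0)\big)\ge0 .
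\end{equation}
This condition is unchanged by adding a constant to $\f$, by reversing the arc, and by similarities of the plane.

\begin{theorem}\label{lines}{\bf Lines of principal action}\newline
There are a function $\kappa(x,\tau)$ and splittings $V_\pm=V^0_\pm+\widetilde V_\pm$ into nonnegative measures such that:

\noindent i) the stresses $\int_{S^1}\tau\otimes\tau\dd V^0_\pm$ are divergence free in $\Omega$, and $|\kappa|\le1/\dist(x,\partial\Omega)$ holds $V$-a.e.

\smallskip
\noindent Let $\eta:\Omega\to[0,1]$ be smooth, vanish near $\partial\Omega$, and have a compactly supported gradient. Let $U$ be the interior of $\{\eta=1\}$. Then, for each sign:

\noindent ii) $\eta\widetilde V_\pm$ is the sum of $\int[\gamma]\dd\pi_\pm(\gamma)$, where $\pi_\pm$ is a finite measure on arcs of finite length, and of a superposition of pieces of recurrent arcs. All these arcs lie in the support of $\eta$ and satisfy \eqref{chord}. Their curvature is $\f'=\kappa(\gamma,\gamma')$ and obeys the bound in i).

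\noindent iii) Under $\pi_\pm$, the distribution of the positions of the endpoints is dominated by the projection of $(|\kappa|+|\nabla\eta|)V$. Over $U$, the initial and the final values of $(\gamma,\gamma')$ are distributed as the images of $\kappa^+V_\mp$ and of $\kappa^-V_\mp$, respectively, under $(x,\tau)\mapsto(x,J\tau)$.

\noindent iv) For $\pi_\pm$-a.e. arc having an endpoint $(x,J\tau)$ with $x\in U$, the other endpoint lies outside $U$ and the length is at most $1/|\kappa(x,\tau)|$.
\end{theorem}

\subsection{Proof of Theorem \ref{main1}}

\begin{proof}
Here $R=\infty$. Set $E=\{|x|>24\}$ and $V^0=V^0_++V^0_-$.

\medskip\noindent{\bf Step 1:} Let $g$ be smooth and nondecreasing, with $g=0$ on $[0,2]$ and $g=1$ on $[3,\infty)$. The strain of $g(|x|)x$ is at least $g(|x|)I$. Cut this field off between the radii $L>3$ and $2L$, and use it to test the stresses in i). This gives
\begin{equation}\label{virial}
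V^0(3<|x|<L)\le C\,V^0(L<|x|<2L).
\end{equation}
Letting $L\to\infty$ we obtain $V^0(E)=0$.

\medskip\noindent{\bf Step 2:} Apply Theorem \ref{lines} with $U=\{|x|>2\}$. The arcs satisfy the assumptions of Lemma \ref{noreturn} below. By part a) of that lemma a recurrent arc is bounded, and by part b) it does not meet $E$.

By iv), almost every arc of finite length has an endpoint in $D_2$. Suppose that such an arc meets $E$. By part a) of the lemma, the maximum of $|\gamma|$ is attained at its other endpoint $(x,J\tau)$, so $x\in E$. The arc spends a length at least $22$ outside $E$. Its length in $E$ is therefore at most $1/|\kappa(x,\tau)|-22$.

\medskip\noindent{\bf Step 3:} Integrating this bound over the endpoints, with the distribution given in iii), we find
\[
V_\pm(E)\le\int_{E\cap\{\kappa\ne0\}}\big(1-22|\kappa|\big)\dd V_\mp .
\]
The sum of these two inequalities reads $V(E\cap\{\kappa=0\})+22\int_E|\kappa|\dd V\le0$. Hence $\mu(E)=0$.
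\end{proof}

It remains to prove the lemma used in Step 2. The curvature bound alone would allow a line to circle around the load. This is excluded by the chord inequality.

\begin{lemma}\label{noreturn}{\bf No return}\newline
Let $\gamma$ be an arc in $\{|x|>1\}$ which satisfies \eqref{chord} and $|\f'|\le1/(|\gamma|-1)$.

\noindent a) If $\gamma$ is defined on $[0,L]$ and $\bar r=\max|\gamma|\ge24$ is attained at an interior point, then both endpoints satisfy $|\gamma|\ge\bar r-12$.

\noindent b) If $\gamma$ is defined on $\R$ and bounded, then $\bar r=\sup|\gamma|<24$.
\end{lemma}

\begin{proof}
Put $r=|\gamma|$ and argue by contradiction. In case a), by restricting and possibly reversing the arc, we may assume that $r(0)=\bar r$, $r'(0)=0$ and $r(L)<\bar r-12$. In case b) we may assume that $\bar r\ge24$ and $r(0)\ge\bar r-1/100$.

\medskip\noindent{\bf Step 1:} The function $p=|\gamma\cdot J\gamma'|=r\sqrt{1-r'^2}$ satisfies $|p'|\le r|r'|/(r-1)$. Start from a point where $r\ge\bar r-12$ and follow the arc in the direction of increasing $r$. Either we reach a zero of $r'$, or we go on forever and $r'\to0$ along a sequence. In both cases $p$ approaches the terminal radius, which is at most $\bar r$. Integrating, we obtain at the starting point
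\[
p\ge r-l,\qquad l=\log\frac{\bar r-1}{r-1}.
\]
Since $r\ge12$, we have $l\le\log(23/11)<3/4\le r/16$. We also have $l\le(\bar r-r)/(r-1)$. So, as long as $r\ge\bar r-12$, we have $p\ge15r/16$, the polar angle $\theta$ is strictly monotone, and
\[
\Big(\frac{{\rm d}r}{{\rm d}\theta}\Big)^2=\frac{r^2(r^2-p^2)}{p^2}\le\Big(\frac{16}{15}\Big)^2\,2rl\le\frac52(\bar r-r).
\]
After a rotation and a reflection, $\theta$ increases from $\theta(0)=0$. The function $T(\theta)=1/100+\int_0^\theta|{\rm d}r|$ dominates $\bar r-r$, so $\sqrt T\le1/10+\sqrt{5/8}\,\theta$. For $\theta\le\Theta:=4\pi/3$ this gives $T<12$. Therefore the arc reaches the angle $\Theta$, and up to that point $r>\bar r-12$ and $\int|{\rm d}r|<12$.

\medskip\noindent{\bf Step 2:} Write this piece as $x=re^{i\theta}$, with endpoints $x_0,x_1$ of moduli $r_0>23$ and $r_1>12$. Up to a constant, $\f=\theta+\alpha$, where ${\rm d}x=x(i-\tan\alpha)\dd\theta$ and $\cos\alpha=p/r$. An integration by parts gives
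\[
x_1-x_0+i\int(\theta+\alpha)\dd x=i\Theta x_1-\int x\tan\alpha\dd\theta+i\int\alpha\dd x .
\]
We have $|x\tan\alpha|\dd\theta=|{\rm d}r|$ and $|\alpha|\,|{\rm d}x|\le|\tan\alpha|\,|{\rm d}x|\le\frac{16}{15}|{\rm d}r|$. The last two terms thus have total modulus less than $25$, and \eqref{chord} implies
\[
0\le\Theta\sin\Theta\;r_0r_1+25(r_0+r_1).
\]
This is false, because $-\Theta\sin\Theta=2\pi/\sqrt3>3.6$ while $25(1/23+1/12)<3.2$.
\end{proof}

\section{On distant foundations}\label{found}

When $R$ is finite, lines may also come from the foundation. To control them we need a bound on their length. In this section all constants are absolute.

\begin{lemma}\label{length}
Let $\gamma$ be an arc of finite length as in Lemma \ref{noreturn}, and let $r\ge36$. The length of $\gamma$ in $\{36<|x|\le2r\}$ is at most $Cr$.
\end{lemma}

\begin{proof}
By dyadic summation it suffices to treat the annulus $K=\{r<|x|\le2r\}$. Restrict $\gamma$ to the interval between its first and last visits to $\overline K$. By Lemma \ref{noreturn} a), it stays in $D_{2r+12}$, and every component of $\{s:|\gamma(s)|>r-12\}$ on which $\gamma$ meets $K$ contains an endpoint. So we have to bound the lengths of at most two arcs contained in $\{2r/3\le|x|\le3r\}$.

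A dilation by $36/r\le1$ preserves the assumptions and brings these arcs into $\{24\le|x|\le108\}$. If arcs satisfying the assumptions in this annulus could be arbitrarily long, Ascoli's theorem would give one defined on $\R$. This contradicts Lemma \ref{noreturn} b).
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

\begin{proof}
Let $L=144\cdot2^k$, with $k$ to be chosen, and let $\sigma$ be optimal in $B_R$ with $R=\Lambda:=8L$. Put $M(r)=\mu(|x|>r)$, $M_*=M(L/2)$ and $E=\{36<|x|<L\}$.

\medskip\noindent{\bf Step 1:} Apply Theorem \ref{lines} with $U=\{2<|x|<L\}$, with $\eta=0$ outside $D_{2L}$, and with $|\nabla\eta|\le C/L$ on $\{|x|\ge L\}$. On $\Omega\cap D_{2L}$ we have $|\kappa|\le1/(|x|-1)$, so Lemmas \ref{noreturn} and \ref{length} apply. Recurrent arcs do not meet $E$, and \eqref{virial} gives $V^0(E)\le CM_*$.

By iii), the arcs with an endpoint in $\{|x|\ge L\}$ have $\pi_\pm$-measure at most $CM_*/L$. By Lemma \ref{length} they contribute at most $CM_*$ to $V(E)$. As in Section \ref{support}, almost every other arc meeting $E$ has one endpoint in $D_2$ and the other in $E$, and its length in $E$ is at most $1/|\kappa|-34$. Since $1-34|\kappa|\ge0$ on $E$, we obtain
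\[
V(E)\le CM_*+\int_E(1-34|\kappa|)\dd V,\qquad\text{hence}\qquad\int_E|\kappa|\dd V\le CM_* .
\]
By iii) again, the set of all arcs meeting $E$ has $\pi_\pm$-measure at most $CM_*$. Lemma \ref{length} with $r=36$ now yields
\begin{equation}\label{growth}
M(36)-M(72)\le CM(L/2).
\end{equation}

\medskip\noindent{\bf Step 2:} For $36\le r\le L$, use \eqref{cal} with $\zeta$ rising from $0$ to $1$ between the radii $r$ and $2r$, and with $q$ such that $|u-q|\le Cr$ on $B_{2r}$. This gives $M(2r)\le C(M(r)-M(2r))$. As in the hole-filling method \cite{Widman}, it follows that $M(2r)\le c\,M(r)$ with an absolute $c<1$. Combining both inequalities with \eqref{growth},
\[
M(72)\le C'M(L/2)\le C'c^k\,M(72).
\]
Fix $k$ so that $C'c^k<1$. Then $M(72)=0$, and $\Div\sigma+F=0$ holds in all of $\R^2$.

\medskip\noindent{\bf Step 3:} Let $\mathcal O\supset B_\Lambda$. The stress $\sigma$ competes in $\mathcal O$, and every competitor in $\mathcal O$ restricts to one in $B_\Lambda$. So the least weight is the same for all such $\mathcal O$, and it equals $\mathcal M(F)$. An optimal structure in $\mathcal O$ therefore has no mass outside $B_\Lambda$ and is optimal in $B_\Lambda$. By Step 2 it solves the Michell problem, and Theorem \ref{main1} applies.
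\end{proof}

\subsection{Proof of Corollary \ref{cutoff}}

\begin{proof}
The admissible fields on $\R^2$ which vanish outside $B_\Lambda$ form a compact convex set for uniform convergence. Adding all rigid motions and restricting to $D_1$, we obtain a closed convex subset $\mathcal C$ of $C(D_1;\R^2)$. If $u\notin\mathcal C$, some measure $F$ on $D_1$ satisfies $\langle F,u\rangle>\sup_{v\in\mathcal C}\langle F,v\rangle$. Then $F$ is balanced, and the supremum is at least $\mathcal M(F)$ by \eqref{dual} and Theorem \ref{main2}. However, a solution $\sigma$ of the Michell problem is supported in $D_{24}$. For mollifications $u^\delta$ of $u$ we thus have $\langle F,u^\delta\rangle=\int\sigma:e(u^\delta)\le\mathcal M(F)$, which is a contradiction as $\delta\to0$.
\end{proof}

Another consequence is that distant balanced loadings do not interact. If the loadings $F_i$ are supported in discs whose dilates by $\Lambda$ are disjoint, then $\mathcal M(\sum F_i)=\sum\mathcal M(F_i)$. Indeed, the test fields in \eqref{dual} for the different discs have disjoint supports and can be added.

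\section{The lines of principal action}\label{principal}

This section proves Theorem \ref{lines}. We use only the equation $\Div\sigma=0$ in $\Omega$ and the displacement $u$ of Lemma \ref{calib}. Let $\ep=\pm1$ on $V_\pm$, so that $\sigma=\int_{S^1}\ep\,\tau\otimes\tau\dd V$, and write $\partial_\tau=\tau\cdot\nabla$. Replacing $(\sigma,u)$ by $(-\sigma,-u)$ exchanges tension and compression, so we often treat tension only. The field $w(x)=x-u(x)$ is monotone.

\subsection{Differentiating the strain along the structure}

The stress may be carried by a set where $u$ is not differentiable. We show that $\nabla u$ nevertheless has a meaning there and has a square integrable derivative along the structure, in the spirit of the tangential calculus of \cite{BBS}. Testing the equilibrium equation with $\Delta u$ is a familiar device in the regularity theory of plasticity \cite{BF}.

\begin{lemma}\label{strain}
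There are smooth admissible fields $u^j\to u$, locally uniformly, such that $\nabla u^j$ and $\partial_\tau\nabla u^j$ converge in $L^2_{\rm loc}(V)$ to limits $A(x)$ and $A'(x,\tau)$, with errors summable in $j$ on compact sets. Write $A=e+\omega J$ and $A'=e'+\omega'J$ with $e,e'$ symmetric, and set
\[
m=\tfrac12\Tr e,\qquad\kappa=\tfrac12\ep\,\omega' .
\]
Let $N$ be the set of $x$ for which $\kappa(x,\tau)\ne0$ in some direction $\tau$ charged by $V$ at $x$. Then
\begin{equation}\label{rel}
e\tau=\ep\tau\quad\text{and}\quad e'\tau=\omega'J\tau\quad V\text{-a.e.},\qquad m=0\quad\mu\text{-a.e. on }N,
\end{equation}
and for all $y\in C^1_c(\Omega;\R^2)$,
\begin{equation}\label{split}
\int\tau\cdot\partial_\tau y\dd V_\pm=-\int\kappa\,J\tau\cdot y\dd V .
\end{equation}
\end{lemma}

\begin{proof}
For $0<t\le1$ let $u_t$ be the convolution of $u$ with the heat kernel, so that $\partial_tu_t=\Delta u_t$. Write $\nabla u_t=e_t+\omega_tJ$, $m_t=\frac12\Tr e_t$ and $d_t=1-\ep\,\tau\cdot e_t\tau\ge0$. Derivatives in $x$ are taken with $\tau$ and $\ep$ fixed. We have
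\begin{equation}\label{heat}
|e_t\tau-\ep\tau|^2+t|\nabla(e_t\tau)|^2\le Cd_t,\qquad\sqrt t\,|\nabla d_t|+t|\nabla^2d_t|\le Cd_{2t}.
\end{equation}
The first bound follows from the Cauchy--Schwarz inequality under the convolution, since $P=I-\ep\,e(u)$ satisfies $|P\tau|^2\le2\,\tau\cdot P\tau$. The second follows by bounding the derivatives of the kernel by the kernel at time $2t$. Replacing $(\tau,\ep)$ by $(J\tau,-\ep)$ changes $d_t$ into $d_t+2\ep m_t$. Hence
\begin{equation}\label{mbound}
\ep\,m_t\ge-d_t/2,\qquad t|\nabla m_t|^2\le C(d_t+|m_t|).
\end{equation}
We shall also use the identities
\begin{equation}\label{ident}
\Delta u_t=2\Div e_t-2\nabla m_t,\qquad(\partial_\tau e_t)\tau=(\partial_\tau\omega_t)J\tau-\ep\nabla d_t .
\end{equation}
Fix $\zeta\in C_c^\infty(\Omega)$. Constants may now depend on $\zeta$, $\sigma$ and $u$.

\medskip\noindent{\bf Step 1:} Let $D(t)=\int\zeta^2d_t\dd V$. By \eqref{cal}, $D(t)=\int\sigma:((u_t-u)\otimes\nabla\zeta^2)$, so $D(0+)=0$. Differentiate, use \eqref{ident}, and note that $\int\sigma:\nabla(m_t\nabla\zeta^2)=0$. This gives
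\[
D'(t)=2\int\ep\,\Div(e_t\tau)\,\partial_\tau\zeta^2\dd V+2\int m_t\,\sigma:\nabla^2\zeta^2\le C\sqrt{D(t)/t}+C .
\]
Since $D$ is bounded, we first get $D(t)=O(\sqrt t)$. Then $D'\le D/(4t)+C$, that is $(t^{-1/4}D)'\le Ct^{-1/4}$, gives $D(t)\le Ct$. By \eqref{heat} and \eqref{ident}, $\nabla(e_t\tau)$ and $\partial_\tau\omega_t$ are bounded in $L^2(\zeta^2V)$, and $\nabla d_t\to0$ in $L^1(\zeta^2V)$.

\medskip\noindent{\bf Step 2:} Let $Q=\int\zeta^2(\partial_\tau m_t)^2\dd V$ and $h_t=(m_t^2+t^2)^{1/2}$. Test $\Div\sigma=0$ with $\zeta^2h_t\Delta u_t$. The term in which the derivative falls on $\Delta u_t$ is $-\int\zeta^2h_t\Delta d_t\dd V$, which is bounded by \eqref{heat} and Step 1. In the other terms we use $\tau\cdot\Delta u_t=2\Div(e_t\tau)-2\partial_\tau m_t$. We obtain
\[
\int\zeta^2\,\frac{\ep\,m_t}{h_t}\,(\partial_\tau m_t)^2\dd V\le C+C\sqrt Q .
\]
By \eqref{mbound}, on the set $\{|m_t|>d_t+t\}$ we have $\ep m_t/h_t\ge1/\sqrt2$. On its complement we have $(\partial_\tau m_t)^2\le C(d_t+t)/t$, whose integral against $\zeta^2V$ is bounded. So $Q\le C+C\sqrt Q$. Thus $\partial_\tau\nabla u_t$ is bounded in $L^2_{\rm loc}(V)$. Along a sequence $t\to0$ it has a weak limit $A'$, which is odd in $\tau$ and satisfies $e'\tau=\omega'J\tau$ by \eqref{ident}.

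\medskip\noindent{\bf Step 3:} Testing $\Div\sigma=0$ with $e_ty$ and passing to the limit gives $\int\tau\cdot\partial_\tau y\dd V=-2\int\kappa J\tau\cdot y\dd V$. Together with $\int\ep\,\tau\cdot\partial_\tau y\dd V=0$, this is \eqref{split}.

Now take $y=\zeta^2\omega_tJu_t$. Since $\tau\cdot\partial_\tau(Ju_t)=-\omega_t+O(1)$, we get $\|\zeta\omega_t\|^2_{L^2(\mu)}\le C+C\|\zeta\omega_t\|_{L^2(\mu)}$. So along a subsequence $\nabla u_t$ has a weak limit $A$ in $L^2_{\rm loc}(\mu)$, and $e\tau=\ep\tau$ by \eqref{heat}.

\medskip\noindent{\bf Step 4:} Let $G=\int_{S^1}\kappa J\tau\dd V$. As the principal directions are orthogonal, the density of $G$ with respect to $\mu$ is nonzero exactly on $N$. Apply \eqref{split} for $V_-$ to the field $(m_t^+)^2y$. On $V_-$ we have $m_t^+\le d_t/2$, and $|\nabla m_t|\le Ct^{-1/2}$, so the left-hand side is $O(\sqrt t)$. Hence $\int(m_t^+)^2y\cdot{\rm d}G\to0$. By density this holds for all bounded Borel $y$ with compact support, so $m_t^+\to0$ in $L^2_{\rm loc}(|G|)$. By symmetry the same holds for $m_t^-$, and therefore $m=0$ on $N$.

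Finally, Mazur's lemma and a diagonal argument provide the $u^j$ as convex combinations of the $u_t$.
\end{proof}

From now on $A(x)$ denotes $\lim\nabla u^j(x)$, at every point where this limit exists. If $u$ is affine near $x$, then $A(x)=\nabla u(x)$.

By strong convergence, \eqref{split} extends to fields $y=Y(x,u,A)$, where $Y$ is $C^1$, bounded with bounded derivatives, and compactly supported in $x\in\Omega$. The derivative $\partial_\tau y$ is then computed by the chain rule from $x'=\tau$, $u'=A\tau$ and $A'$. We denote it by a prime.

\subsection{Regions under pure tension}

Where $w$ is a rigid motion we have $e=I$, and the strain selects no direction. Wires may branch in such a region. The next lemma shows that this branching part of the stress is in equilibrium by itself. Its proof uses the clam-shell movements of \cite{BMMS}, which express the torque condition of Milton \cite{Milton}.

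\begin{lemma}\label{membrane}{\bf Convex membranes}\newline
Let $W$ be a closed convex set and let $\Sigma\ge0$ be a stress on $\Omega$ carried by $W$. Assume that $f=\Div\Sigma$ is a measure which does not charge the interior of $W$, and which has a density with respect to $\Tr\Sigma$ lying in the range of the density of $\Sigma$. Then
\[
\Sigma=\vartheta\Sigma+\sum_S\Sigma_S,\qquad\Sigma_S=n_S\;\tau_S\otimes\tau_S\;\mathcal H^1|_S,
\]
where $0\le\vartheta\le1$, $n_S\ge0$, and the $S$ are countably many disjoint open segments, possibly unbounded, with directions $\tau_S$. These segments carry $f$, and $\Sigma$ is tangential on each of them. In $\Omega$ we have $\Div(\vartheta\Sigma)=0$ and $\Div\Sigma_S=f|_S$. Moreover $\vartheta=1$ in the interior of $W$, and $\vartheta=0$ if this interior is empty.
\end{lemma}

\begin{proof}
{\bf Step 1:} Testing with $\delta\,y((x-x_0)/\delta)$ and letting $\delta\to0$ shows that $\Sigma$ has no atoms. Hence $f$ has none.

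Let $\psi$ be the signed distance to $\partial W$ or, if $W$ has empty interior, to a line containing $W$. (The case $W=\R^2$ is trivial.) Test with $\delta\arctan(\psi/\delta)\,y$, after mollifying the convex function $\psi$, and let $\delta\to0$. We find that $\Sigma\nabla\psi=0$ on $\{\psi=0\}$, apart from the countably many corners, which carry no mass. So $\Sigma$ is tangential on this set, and therefore so is $f$.

If $W$ has empty interior, the lemma follows with the components of the line in $\Omega$ as segments. Assume from now on that $W$ has interior points. Let $S$ run over the components in $\Omega$ of the maximal open segments of $\partial W$.

\medskip\noindent{\bf Step 2:} Choose coordinates such that $S\subset\{x_2=0\}$ and $W\subset\{x_2\ge0\}$. Let $\zeta\in C_c^\infty(S)$ and $g(z)=((1-z)^+)^2$. For small $\delta$, the measure $f$ does no work on the field $(0,\delta\zeta(x_1)^2g(x_2/\delta))$. Since $g^2\le|g'|$ on $[0,\infty)$ and $\Sigma_{12}=0$ on $S$, the Cauchy--Schwarz inequality gives
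\[
\int\zeta^2\,|g'(x_2/\delta)|\dd\Sigma_{22}\le C\delta^2\,\Sigma_{11}(0<x_2<\delta)=o(\delta^2).
\]
Now test with $(\zeta(x_1)g(x_2/\delta),0)$. By the last bound, the term containing $\Sigma_{12}$ tends to zero. Therefore $\Sigma|_S=N_S\,\tau_S\otimes\tau_S\,\mathcal H^1|_S$, where $N_S\ge0$ is continuous and has derivative $\tau_S\cdot f$.

Put $n_S=N_S-\inf_SN_S$. This defines $\Sigma_S$ and $\vartheta$. The stress $\vartheta\Sigma$ is divergence free near every point of $\Omega$ which is not an extreme point of $W$.

\medskip\noindent{\bf Step 3:} Near an extreme point in $\Omega$, write $\partial W$ as the graph of a Lipschitz convex function $k$ on $[\alpha,\beta]$, with the interior of $W$ just above it and the convex hull of the graph contained in $\Omega$. If the point is an end of some $S$, the graph can be chosen to reach any given point of $S$. On the graph, $f=(1,k')\dd B$ with $B$ continuous and of bounded variation.

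Take $p_0<p_1$ in $[\alpha,\beta]$ such that $k$ is not affine between them, and let $P=(p_0,k(p_0))$. Use polar coordinates centered at $P$ and test with $y=-\chi(\theta)J(x-P)$, where on $W$ the function $\chi$ is nonincreasing and vanishes above the chord from $P$ to $(p_1,k(p_1))$. This field is allowed because it is Lipschitz, it is smooth except at $P$, and $\Sigma$ has no atoms. Its strain $-\chi'\,e_\theta\otimes e_\theta$ is positive semidefinite on $W$. Letting $\chi$ tend to $1$ below the chord we obtain
\[
0\le\int_{p_0}^{p_1}\big[(z-p_0)k'(z)-k(z)+k(p_0)\big]\dd B(z)=\int_{(p_0,p_1)}|z-p_0|\,\big(B(p_1)-B(z)\big)\dd k'(z).
\]
By reflection, the last integral, taken over $(p_1,p_0)$, is also nonnegative when $p_1<p_0$. Choose for $p_1$ a point where $B$ attains its minimum $B_0$ on $[\alpha,\beta]$, and for $p_0$ each end of this interval. It follows that $B=B_0$ on the support of ${\rm d}k'$, that is, at all extreme points in the open graph.

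Consequently the stress $(B-B_0)(1,k')\otimes(1,k')\dd z$ on the graph has divergence $f$, and it is carried by the segments $S$. So is $f$, since the derivative of a continuous function of bounded variation does not charge a level set. On each $S$ meeting the graph, the tension $(B-B_0)\sqrt{1+k'^2}\ge0$ of this stress differs from $N_S$ by a constant, and it vanishes at the ends of $S$ in the open graph. As a graph around such an end can be prolonged along $S$, we see that $N_S$ tends to its infimum at every end of $S$ lying in $\Omega$. Thus $\Div\Sigma_S=f|_S$, and the stress just considered is $\sum_S\Sigma_S$ near our extreme point. Hence $\vartheta\Sigma$ is divergence free there too.
\end{proof}

We can now write a transport equation for the rest of the structure. We denote by $\partial_\f$ the angular derivative on $S^1$.

\begin{lemma}\label{transport}
There are splittings $V_\pm=V_\pm^0+\widetilde V_\pm$ into nonnegative measures such that $\int_{S^1}\tau\otimes\tau\dd V_\pm^0$ is divergence free, $\kappa=0$ holds $V_\pm^0$-a.e., and
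\begin{equation}\label{liouville}
\int(\tau\cdot\nabla_x\Phi+\kappa\,\partial_\f\Phi)\dd\widetilde V_\pm=-\int\kappa(x,\tau)\,\Phi(x,J\tau)\dd V_\mp\qquad\text{for all }\Phi\in C^1_c(\Omega\times S^1).
\end{equation}
Moreover $\widetilde V_\pm$ does not charge the open set $O_\pm$ of points near which $x\mp u(x)$ is a rigid motion.
\end{lemma}

\begin{proof}
We treat tension. All measures below are even in $\tau$ and $\kappa$ is odd, so it suffices to consider $\Phi$ odd in $\tau$. Fix a smooth $h:\R\to[0,1]$ with $h=0$ on $(-\infty,1/4]$ and $h=1$ on $[1/2,\infty)$. Write $h$ for $h(m)$ and $h'$ for its derivative along $\tau$. By \eqref{rel}, $h=0$ on $N$.

\medskip\noindent{\bf Step 1:} Attach to $x$ the label $q(x)=(\omega(x),\,w(x)+\omega(x)Jx)\in\R\times\R^2$. On $V_+$ we have $w'=-\omega J\tau$, so $q'=2\kappa\,(1,Jx)$ and $hq'=0$. Hence \eqref{split} gives, for $\chi\in C_c^1(\R^3)$ and $y\in C^1_c(\Omega;\R^2)$,
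\[
\int\chi(q)\,\tau\cdot(h\,\partial_\tau y+h'y)\dd V_+=0 .
\]
Disintegrate $V_+$ into measures $V_q$ according to the label. For almost every $q=(\omega,c)$, the stress $\Sigma_q=\int_{S^1}h\,\tau\otimes\tau\dd V_q$ has divergence $\int_{S^1}h'\tau\dd V_q$. It is carried by
\[
W_q=\{x:\ w(x)+\omega Jx=c\},
\]
which is closed and convex, being a level set of a continuous monotone map on $\R^2$. We have $h'=0$ wherever $h=0$, and also in the interior of $W_q$, where $m=1$. So Lemma \ref{membrane} applies.

Distinct sets $W_q$ have disjoint interiors, so $\vartheta=0$ for all but countably many labels. We thus obtain a measurable function $\vartheta(x)$, and we put $V^0_+=\vartheta hV_+$. Since $\vartheta h=1$ on $O_+$ and $h=0$ on $N$, only \eqref{liouville} remains to be checked. Test the equation of each $\Sigma_S$ with $\Phi(x,\tau_S)\tau_S$, sum over $S$, and integrate over $q$. This gives
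\begin{equation}\label{part1}
\int\big[(1-\vartheta)h\,\tau\cdot\nabla_x\Phi+h'\Phi\big]\dd V_+=0 .
\end{equation}

\medskip\noindent{\bf Step 2:} On $V_+$, and over $N$, the eigenvalues of $e$ are $1$ and $2m-1$. Where $h<1$ they differ by at least $1$. Let $\xi$ be a unit eigenvector for the larger one. The field $y=(1-h)\Phi(x,\xi)\xi$ does not depend on the sign of $\xi$. It can be used in \eqref{split} after multiplication by a cutoff in the spectral gap, which does not alter the integrals.

On $V_+$ we may take $\xi=\tau$. Then $2(1-m)\xi'=(J\tau\cdot e'\tau)J\tau=2\kappa J\tau$, and since $m\kappa=0$ we get $\xi'=\kappa J\tau$. On the right-hand side of \eqref{split} only $V_-$ contributes, and there we may take $\xi=J\tau$. Therefore
\[
\int\big[(1-h)(\tau\cdot\nabla_x\Phi+\kappa\,\partial_\f\Phi)-h'\Phi\big]\dd V_+=-\int\kappa\,\Phi(x,J\tau)\dd V_- .
\]
Adding \eqref{part1} and using $h\kappa=0$ we obtain \eqref{liouville}.
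\end{proof}

\subsection{Hencky's law for neighboring lines}

We call an arc $\gamma$ a {\it line of sign} $\ep$, or a tension or compression line, if it avoids $O_\ep$, if $\nabla u^j\circ\gamma$ converges uniformly on compact intervals, and if along $\gamma$
\begin{equation}\label{line}
e\gamma'=\ep\gamma',\qquad\lambda:=\omega-2\ep\f\ \text{ is constant},\qquad m\f'=0\ \text{ a.e.}
\end{equation}
Along a line $A$ is continuous and $(u\circ\gamma)'=\ep\gamma'+\omega J\gamma'$. The monotone field $x+\ep u$ then has derivative $2\gamma'+(2\f+\ep\lambda)J\gamma'$. Hence every line satisfies \eqref{chord}.

\begin{lemma}\label{cross}
If two tension lines meet at a point interior to both, then they are tangent there and have the same value of $\omega$.
\end{lemma}

\begin{proof}
The matrix $A$ depends only on the point. If the tangents differed, we would have $e=I$ and $m=1$ there. By \eqref{line} both lines would be straight nearby, with the same constant $\omega$. Then $w+\omega Jx$ would be constant on two crossing segments, hence on their convex hull. The point would belong to $O_+$, which is excluded.
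\end{proof}

\begin{lemma}\label{hencky}{\bf Hencky's law}\newline
Let $\gamma$ and $\gamma_k$ be tension lines on $[0,L]$, with $(\gamma_k,\f_k)\to(\gamma,\f)$ uniformly and $\f_k'$ bounded in $L^2$. Put $n=J\gamma'$ and let $\delta_k\to0^+$. Assume that at an endpoint $s_0$, up to errors $o(\delta_k)$,
\begin{equation}\label{init}
\gamma_k-\gamma=\delta_kn,\qquad u(\gamma_k)-u(\gamma)=\delta_k(-n+\omega Jn),\qquad\lambda_k-\lambda=4\kappa_0\delta_k .
\end{equation}
Then, for each $s\in(0,L)$ and $k$ large, $\gamma_k$ meets the normal to $\gamma$ at $x=\gamma(s)$ at a point $z_k=\gamma_k(s+O(\delta_k))$, and
\begin{equation}\label{profile}
\delta_k^{-1}\,n(s)\cdot\big[w(z_k)-w(x)+2(z_k-x)\big]\longrightarrow4\big(1-\kappa_0(s-s_0)\big).
\end{equation}
\end{lemma}

\begin{proof}
In this proof $\Delta$ denotes the difference between the values on $\gamma_k$ and on $\gamma$ at the same parameter, and $\bar\f,\bar\omega$ denote the means. Let $(\bar\tau,\bar n)$ be the frame of angle $\bar\f$, let $\psi=\Delta\f/2$, and write $\delta=\delta_k$. Set
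\[
\Delta\gamma=\alpha\bar\tau+\ell\bar n,\qquad\Delta w+\bar\omega J\Delta\gamma=a\bar\tau+b\bar n,\qquad H=b+2\ell .
\]
Along each line $w'=-\omega J\gamma'$ and $\omega=2\f+\lambda$. Differentiating gives the exact equations
\begin{gather*}
\alpha'=\bar\f'\ell,\qquad\ell'=2\sin\psi-\bar\f'\alpha,\qquad a'=\bar\f'(b-2\ell),\\
H'=-\Delta\lambda\cos\psi+4(\sin\psi-\psi\cos\psi)-\bar\f'a .
\end{gather*}

\noindent{\bf Step 1:} Let $Q=|H|+|\alpha|+|a|$. Monotonicity of $w$ gives $\alpha a+\ell b\ge0$, that is, $2\ell^2\le\ell H+\alpha a$. Hence $|\ell|\le Q$ and $|b|\le3Q$. An integration by parts gives
\[
\int2\psi\sin\psi=[\psi\ell]-\int\psi'\ell+\int\psi\bar\f'\alpha\le C\sup Q .
\]
As $\psi\to0$ uniformly, it follows that $\int|\psi|^3=o(\sup Q)$. By Gronwall's lemma, $\sup Q\le C\big(\delta+\int|\psi|^3\big)$. Therefore $\sup Q=O(\delta)$ and $\int|\psi|^3=o(\delta)$.

\medskip\noindent{\bf Step 2:} Fix $s\in(0,L)$ and put $\tau=\gamma'(s)$. The map $Z(z)=w(z)-w(x)+\omega(x)J(z-x)$ is monotone. At $z=\gamma_k(s)$, both $z-x$ and $Z(z)$ are $O(\delta)$. Since $\f$ is H\"older continuous with exponent $1/2$, the points $x_\pm=\gamma(s\pm l)$ satisfy
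\[
x_\pm-x=\pm l\tau+O(l^{3/2}),\qquad Z(x_\pm)=O(l^{3/2}),\qquad Z(x_\pm)\cdot\tau=O(l^2).
\]
The two inequalities $(Z(z)-Z(x_\pm))\cdot(z-x_\pm)\ge0$ then give $l\,|Z(z)\cdot\tau|\le C(\delta^2+l^3)$. With $l=\delta^{2/3}$ we get $Z(z)\cdot\tau=O(\delta^{4/3})$, and so $a(s)=o(\delta)$.

By dominated convergence $\|a\|_{L^2}=o(\delta)$. As $H(s_0)=4\delta+o(\delta)$, the equation for $H$ yields
\[
H(s)=4\delta\big(1-\kappa_0(s-s_0)\big)+o(\delta).
\]

\noindent{\bf Step 3:} The point $z_k$ exists because $\tau\cdot(\gamma_k-x)$ is $O(\delta)$ at $s$ and has derivative close to $1$ nearby. The function $n(s)\cdot[Z(z)+2(z-x)]$ equals $H(s)+o(\delta)$ at $\gamma_k(s)$, and its derivative along $\gamma_k$ between this point and $z_k$ is $o(1)$. At $z_k$ the term containing $\omega$ vanishes, and \eqref{profile} follows.
\end{proof}

We call the limit in \eqref{profile} the {\it profile} of the sequence $\gamma_k$. Its slope is $-\lim(\lambda_k-\lambda)/\delta_k$. The constant sequence $\gamma_k=\gamma$ has profile zero. If \eqref{init} holds with $c\,\delta_k$ in place of $\delta_k$, the profile relative to $\delta_k$ is multiplied by $c$.

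\begin{lemma}\label{order}
Two such profiles along $\gamma$, relative to the same $\delta_k$ and with different slopes, cannot agree at a point $s_*\in(0,L)$.
\end{lemma}

\begin{proof}
Since $w$ is monotone, the left-hand side of \eqref{profile} increases strictly as $z_k$ moves along the normal. If the profiles agreed at $s_*$, the lines $\gamma_k$ and $\widetilde\gamma_k$ of the two sequences would meet the normals at $s_*-l$ and $s_*+l$ in opposite orders, for $l$ small and $k$ large. Near $\gamma(s_*)$ both lines are graphs over the tangent, so they would intersect. By Lemma \ref{cross} they would have the same $\f$ and $\omega$ at the intersection. Then $\lambda_k=\widetilde\lambda_k$, and the slopes would be equal.
\end{proof}

\subsection{Proof of Theorem \ref{lines}}

We use the decomposition theorem of Smirnov \cite[Theorems A and C]{Smirnov}. Let $T$ be a finite vector measure on $\R^n$ whose divergence is a finite measure. Then $T=T_1+T_0$ with $|T|=|T_1|+|T_0|$. The part $T_1$ is a superposition, without cancellation, of oriented curves of finite length, whose initial and final points are distributed as $(\Div T)^+$ and $(\Div T)^-$. The part $T_0$ is a superposition, without cancellation, of curves of length one, whose initial and final points are both distributed as $|T_0|$. The latter curves can be concatenated into a stationary Markov chain. By Poincar\'e's recurrence theorem, they are pieces of recurrent curves.

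\begin{proof}
Take $\kappa$ from Lemma \ref{strain} and the splittings from Lemma \ref{transport}. Assume first that $\eta$ has compact support.

\medskip\noindent{\bf Step 1:} Consider the vector measure $T=\eta\,(\tau,\kappa J\tau)\,\widetilde V_\pm$ on $\R^2\times S^1\subset\R^4$. By \eqref{liouville},
\[
\int\nabla\Phi\cdot{\rm d}T=-\int\eta\,\kappa\,\Phi(x,J\tau)\dd V_\mp-\int\Phi\,\partial_\tau\eta\dd\widetilde V_\pm .
\]
So Smirnov's theorem applies, and the endpoints are distributed as in iii). Since there is no cancellation, almost every curve is tangent to $T$. Parametrized by the length of its projection to the plane, it has the form $(\gamma,\gamma')$ with $\f'=\kappa(\gamma,\gamma')$, and the measures $[\gamma]$ add up to $\eta\widetilde V_\pm$. The recurrent curves have infinite projected length in both directions, by stationarity.

The errors in Lemma \ref{strain} are summable. By Fubini's theorem, as in Fuglede's lemma \cite{Fuglede}, $\nabla u^j\circ\gamma$ therefore converges in $H^1$ on compact intervals for almost every $\gamma$, with limit derivative $A'(\gamma,\gamma')$. The relations \eqref{rel} and $\omega'=2\ep\kappa$ then give \eqref{line}. Almost every $\gamma$ avoids the open set $O_\pm$, because $\widetilde V_\pm(O_\pm)=0$. Thus our arcs are lines, and they satisfy \eqref{chord}.

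\medskip\noindent{\bf Step 2:} We next find neighbors for almost every tension line starting in $U$. Give the lines of finite length the separable metric topology defined by convergence of the length, of $\int\f'^2$, and of $(\gamma,\gamma')$ uniformly after affine reparametrization. Disintegrate $\pi_+$ over the initial value $(x,J\tau)$, $x\in U$, into measures $\pi^{x,\tau}$. For each set $\mathcal U$ in a countable base of the topology, let $K_{\mathcal U}$ be the set of $(x,\tau)$ such that $\pi^{x,\tau}(\mathcal U)>0$.

Over $U$, the measure $\widetilde V_-$ is a superposition of compression lines $\beta$, and $\kappa V_-=\kappa\widetilde V_-$. Apply Lebesgue's theorem along these lines. For $\kappa^+V_-$-a.e. $(x,\tau)$ we obtain a compression line $\beta$ with $(\beta,\beta')(0)=(x,\tau)$ and with two further properties. First, its angle $\f_\beta$ has derivative $\kappa_0=\kappa(x,\tau)>0$ at $0$. Second, $0$ is a density point of $\{s:(\beta,\beta')(s)\in K_{\mathcal U}\}$ whenever $(x,\tau)\in K_{\mathcal U}$.

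Almost every tension line $\gamma$ starting in $U$ has such an initial value and belongs to the support of the corresponding $\pi^{x,\tau}$. For any $\delta_k\to0^+$, a diagonal argument then gives $\delta_k'=\delta_k+o(\delta_k)$ and tension lines $\gamma_k\to\gamma$ which start at $\beta(-\delta_k')$ in the direction $J\beta'(-\delta_k')$.

These lines satisfy \eqref{init} at $s_0=0$. Indeed $n(0)=-\beta'(0)$, and $(u\circ\beta)'=-\beta'+\omega J\beta'$. Moreover, a tension line leaving $\beta(s)$ in the direction $J\beta'(s)$ has $\lambda=\omega-2\f_\beta(s)-\pi$. Since $\omega+2\f_\beta$ is constant along $\beta$, this equals $-4\f_\beta(s)$ plus a constant.

Let $L$ be the length of $\gamma$. Lemma \ref{hencky}, applied on every $[0,L']$ with $L'<L$, gives the profile $4(1-\kappa_0s)$ on $(0,L)$. In the same way, almost every line ending in $U$, at $(x,J\tau)$ with $\kappa_1=\kappa(x,\tau)<0$, has neighbors with the profile $4(1-|\kappa_1|(L-s))$.

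\medskip\noindent{\bf Step 3:} By Lemma \ref{order}, neither of these profiles can agree with the zero profile inside $(0,L)$. Hence $L\le1/\kappa_0$ in the first case and $L\le1/|\kappa_1|$ in the second. If both endpoints were in $U$, we would have two profiles which are positive at $L/2$ and have slopes of opposite signs. Multiplying one of them by a suitable $c>0$, we would contradict Lemma \ref{order}. This proves iv).

By iii) and iv), $|\kappa|\le1/\dist(x,\partial U)$ holds $V$-a.e. over $U$. Letting $U$ exhaust $\Omega$ proves the bound in i), and hence the curvature bound in ii).

Finally, suppose that $R=\infty$ and that $\eta$ is a nonzero constant near infinity. We now know that $\kappa$ is bounded on the support of $\eta$. So $T$ and its divergence are again finite measures, and the proof applies unchanged.
\end{proof}

\section{Conclusions}

In the plane, the lightest structure carrying a balanced loading stays within a fixed multiple of the size of the loaded region, whatever the number, the magnitudes and the directions of the forces. Distant obstacles, distant foundations and distant balanced loadings of small extent have no influence on its weight. The Michell problem in the whole plane can therefore be posed, without any error, in a disc known in advance.

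Three questions remain. We have not tried to optimize the constant $24$. Our proof of Lemma \ref{length} uses compactness, so it gives no numerical value for $\Lambda$. Finally, the argument relies on the fact that two lines in the plane cannot exchange sides without meeting, and we do not know whether Theorem \ref{main1} has an analogue in three dimensions.

\end{document}
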